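\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Logarithmic and box-counting bounds on the singular set of the Navier--Stokes equations with hyperdissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
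\maketitle

\begin{abstract}
Let $u$ be a Leray--Hopf weak solution of the Navier--Stokes equations on $\RR^3$ with dissipation $(-\Delta)^\alpha$, $\alpha\in(3/4,5/4)$. We prove that its singular set in space at the ends of the intervals of regularity has Hausdorff measure zero for the gauge $r^{5-4\alpha}\log^2(1/r)$, and that at each such time it can be covered by $o(r^{-(5-4\alpha)})$ balls of radius $r$. For suitable weak solutions the first statement holds in space-time and the second at every time. If $\alpha\geq1$, we also bound the box-counting dimension of their space-time singular set by $\frac{25}{23}(5-4\alpha)$.
\end{abstract}

\section{Introduction}

This article is about the size of the singular set of solutions to
\begin{equation}\label{NSE}
u_t+(-\Delta)^\alpha u+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\RR^3.
\end{equation}
Our motivation is the hyperdissipative range $\alpha\in(1,5/4)$, but unless stated otherwise we allow any $\alpha\in(3/4,5/4)$, which includes the classical equations. We write
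\[
\Lambda:=(-\Delta)^{1/2},\qquad \sigma:=5-4\alpha,\qquad \beta:=2\alpha-1 .
\]

For $\alpha\in(1,5/4)$, Katz and Pavlovi\'c \cite{KP} bounded by $\sigma$ the Hausdorff dimension of the singular set at the first blow-up time. O\.za\'nski \cite{Oz} extended this to the ends of all intervals of regularity of a Leray--Hopf weak solution. He also bounded the box-counting dimension at finitely many such times by $(-16\alpha^2+16\alpha+5)/3=\sigma(4\alpha+1)/3$.

For suitable weak solutions the space-time singular set has zero $\sigma$-dimensional parabolic Hausdorff measure. This is due to Caffarelli, Kohn and Nirenberg \cite{CKN} for $\alpha=1$, to Tang and Yu \cite{TY} for $\alpha\in(3/4,1)$, and to Colombo, De Lellis and Massaccesi \cite{CDM} for $\alpha\in(1,5/4]$. When $\alpha=1$ the gauge $r$ can be enlarged to $r\log^s(1/r)$. Choe and Lewis \cite{CL} proved this for $s<3/44$, and Ren, Wang and Wu \cite{RWW} for $s<27/113$. The best result known to us is that of Lei and Ren \cite{LR}, who reached $s=1$, with room for a further iterated logarithm. As for the box-counting dimension in space-time, the bound $7/6$ of Wang and Yang \cite{WY} for $\alpha=1$ was recently lowered to $15/13$ by Lu, Chi and Ren \cite{LCR}. For $\alpha\in(1,5/4)$, Jo \cite{Jo} improved the bound of \cite{CDM} to
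\[
J(\alpha)=\frac{36(3-\alpha)(3+2\alpha)}{-64\alpha^3+272\alpha^2-300\alpha+369}\,\sigma>1.17\,\sigma .
\]

We now fix our terminology. A \emph{Leray--Hopf weak solution} is a weak solution on $\RR^3\times(0,\infty)$ with divergence-free initial data $u_0\in L^2$ that satisfies the strong energy inequality. Its \emph{intervals of regularity} $(a_i,b_i)$ are the maximal open intervals on which it is continuous with values in every $H^k$. Following \cite{Oz}, for $b_i<\infty$ we put
\[
S_i:=\{x\colon u\text{ is unbounded in }U\times((a_i+b_i)/2,b_i)\text{ for every open }U\ni x\},
\]
as well as $S:=\bigcup_iS_i$ and $S^{(k)}:=\bigcup_{i\le k}S_i$.

We call $u$ a \emph{suitable weak solution} on $(a,b)$, where $b\leq\infty$, if
\begin{enumerate}
\item[(i)] $\cE:=\esssup_{t}\|u(t)\|_{L^2}^2+\int_a^b\|\Lambda^\alpha u\|_{L^2}^2\dd t<\infty$;
\item[(ii)] \eqref{NSE} holds in distributions with $p=\sum_{k,l}\cR_k\cR_l(u_ku_l)$, where $\cR_k$ are the Riesz transforms;
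\item[(iii)] for every nonnegative $\varphi\in C_0^\infty(\RR^3\times(a,b))$,
\begin{equation}\label{LEI}
\iint\Lambda^\alpha u\cdot\Lambda^\alpha(\varphi u)\le\iint\frac{|u|^2}2\varphi_t+\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\varphi .
\end{equation}
\end{enumerate}
This is the local energy inequality of \cite{CKN,TY,CDM}. In the last two papers its left-hand side is expressed through an extension of $u$ to a half-space.

For $z=(x,t)$ we set $|z|:=\max(|x|,|t|^{1/2\alpha})$, and we let $Q_r(z)$ be the open ball in the resulting parabolic metric. We denote by $\Sing u$ the set of points $z=(x,t)$, $a<t\le b$, such that $u$ is essentially unbounded in $Q_r(z)\cap\{a<t<b\}$ for every $r>0$. All other points are \emph{regular}. We write $\mathcal H^h$ and $\mathcal P^h$ for the Hausdorff measures with gauge $h$ in $\RR^3$ and in the parabolic metric, respectively.

Every Leray--Hopf weak solution is smooth, and hence suitable, on each $(a_i,b_i)$. There $\cE\le2\|u_0\|_{L^2}^2$, and the singular set of this restriction is $S_i\times\{b_i\}$. Part (i) of each of the next two theorems is therefore a consequence of part (ii).

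\begin{theorem}\label{thm1}
Let $h(r)=r^\sigma g(r)^2$, where, for small $r>0$, $g$ is positive, continuous and nonincreasing, $h$ is nondecreasing, and
\begin{equation}\label{dini}
\int_0\frac{\dd r}{r\,g(r)}=\infty .
\end{equation}
\begin{enumerate}
\item[(i)] $\mathcal H^h(S)=0$ for every Leray--Hopf weak solution.
\item[(ii)] $\mathcal P^h(\Sing u)=0$ for every suitable weak solution.
\end{enumerate}
In particular one can take $h(r)=r^{5-4\alpha}\log^2(1/r)$.
\end{theorem}

By merging a sequence of covers of $S$ we obtain from (i) families $\mathcal B_j$ of balls of radius $2^{-j}$ such that
\[
S\subset\limsup_{j\to\infty}\bigcup_{B\in\mathcal B_j}B,\qquad \sum_jj^2\,2^{-j(5-4\alpha)}\,\#\mathcal B_j<\infty .
\]
This strengthens Theorem~1.1 of \cite{Oz}, where the cardinalities are $O(2^{j(5-4\alpha+\eps)})$. For $\alpha=1$ part (ii) doubles the exponent of the logarithm in \cite{LR}. For $\alpha\neq1$ we know of no earlier logarithmic gain. Condition \eqref{dini} has the same form as the condition under which Barbato, Morandin and Romito \cite{BMR} proved global regularity for slightly supercritical dissipation.

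Our second result concerns the least number $N(K,r)$ of balls of radius $r$ that cover a set $K$, and the box-counting dimension $d_B(K):=\limsup_{r\to0}\log N(K,r)/\log(1/r)$.

\begin{theorem}\label{thm2}
There exist $C>0$ and $\vartheta\in(0,1)$, depending only on $\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] For every Leray--Hopf weak solution, $N(S_i,r)\le C\|u_0\|_{L^2}^2\,r^{-\sigma}$ whenever $r^{2\alpha}\le b_i-a_i$, and $r^\sigma N(S_i,r)\to0$ as $r\to0$. In particular $d_B(S^{(k)})\le5-4\alpha$ for every $k$.
\item[(ii)] For every suitable weak solution, every finite $T\in(a,b]$ and $r^{2\alpha}\le T-a$,
\[
N(\{x\colon(x,T)\in\Sing u\},r)\le Cr^{-\sigma}\cE^{1-\vartheta}\Big(\int_{(T-r^{2\alpha},T+r^{2\alpha})\cap(a,b)}\|\Lambda^\alpha u\|_{L^2}^2\dd t\Big)^{\vartheta}.
\]
\end{enumerate}
\end{theorem}

Thus the box-counting dimension at a blow-up time obeys the same bound as the Hausdorff dimension. This value is singled out, but not reached, in \cite[Section~4]{Oz}. For suitable weak solutions we can also treat all times at once, at the cost of a factor close to $1$.

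\begin{theorem}\label{thm3}
Let $\alpha\in[1,5/4)$, let $u$ be a suitable weak solution on $(0,\infty)$, and let $\Sigma:=\Sing u\cap\{t\ge\tau\}$ for some $\tau>0$. Set
\[
\kappa_1:=\frac{2\alpha-1}{10+4\alpha},\qquad\kappa_2:=\max\Big(\kappa_1,\frac{2\alpha}{15+10\alpha}\Big).
\]
\begin{enumerate}
\item[(i)] The projection of $\Sigma$ to $\RR^3$ has box-counting dimension at most $\sigma/(1-\sigma\kappa_1)\le\frac{14}{13}\sigma$.
\item[(ii)] In the parabolic metric, $d_B(\Sigma)\le\sigma/(1-\sigma\kappa_2)\le\frac{25}{23}\sigma$.
\end{enumerate}
\end{theorem}

Part (ii) improves on $J(\alpha)$ for all $\alpha\in(1,5/4)$ and on $15/13$ for $\alpha=1$. We point out that the cited results for $\alpha=1$ also hold for local solutions, whereas we only consider solutions of finite energy on $\RR^3$.

Some natural statements remain out of our reach. We do not lower the bounds of Theorem~\ref{thm3} to $\sigma$, and we have no example showing that \eqref{dini} is necessary. Like \cite{Oz}, we say nothing about a Leray--Hopf weak solution that is not suitable at singular times other than the $b_i$.

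The proof of Theorem~\ref{thm1} uses the distance $\delta(z,r)$ of $u$ from affine functions on $Q_r(z)$. These numbers are summable over all scales and positions, with sum controlled by the dissipation, as in Dorronsoro's characterisation of potential spaces \cite{Do}. Our main estimate (Proposition~\ref{prop_main}) says that, at a singular point, the local energy is bounded by the \emph{square} of an average of the $\delta$'s at the current and larger scales. A quadratic bound in terms of the local dissipation appears, for $\alpha=1$, in \cite{LR}. Since the local energy in turn controls the sum of the $\delta$'s at all smaller scales, each scale must use up at least the square root of what remains. Integrating this against a Frostman measure leads to \eqref{dini}. For Theorem~\ref{thm3} we use frames that move with the mollified flow, an idea of Vasseur \cite{Va}.

Section~\ref{sec_prelim} collects notation and tools. We prove Theorem~\ref{thm1} in Section~\ref{sec_main}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{sec_box}.

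\section{Preliminaries}\label{sec_prelim}

From now on $u$ is a suitable weak solution on $(a,b)$. We write $\|\cdot\|:=\|\cdot\|_{L^2(\RR^3)}$, $\la y\ra:=1+|y|$, $r_j:=2^{-j}$, and $B_r$, $Q_r$ for the balls and cylinders centred at the origin. Constants, including those implicit in ``$\lesssim$'', depend only on $\alpha$ unless we say otherwise. We only use cylinders contained in $\{t>a\}$, and we extend all functions by zero for $t\ge b$. This does not affect our estimates, which are obtained by integrating forward in time.

\subsection{Scale-invariant quantities}

For $z=(x,t)$ let
\[
v^{z,r}(y,s):=r^\beta v(x+ry,t+r^{2\alpha}s).
\]
If the pressure is rescaled with the factor $r^{2\beta}$, this preserves \eqref{NSE} and \eqref{LEI}, and it multiplies $\cE$ by $r^{-\sigma}$.

We equip $H^\alpha(B_1)$ with the Sobolev--Slobodeckij norm. Its elements extend boundedly to $H^\alpha(\RR^3)$, and it embeds in $L^4(B_1)$ because $\alpha>3/4$. If the points $y_i$ are $1$-separated, then $\sum_i\|f(y_i+\cdot)\|^2_{H^\alpha(B_1)}\lesssim\|f\|_{H^\alpha}^2$. For $k=4,5$ we set
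\begin{align*}
E(v)&:=\esssup_{|s|<1}\|v(s)\|_{L^2(B_1)}^2+\int_{-1}^1\|v\|_{H^\alpha(B_1)}^2, &
T_k(v)&:=\int_{-1}^1\!\int|v|^2\la y\ra^{-k},\\
D_k(v)&:=\int_{-1}^1\|v\|_{H^\alpha(B_1)}^2+T_k(v), &
\cT(v)&:=\int_{-1}^1\!\int|v|\la y\ra^{-3-2\alpha},\\
\|v\|_{2,4}^2&:=\int_{-1}^1\|v\|_{L^4(B_1)}^2, &
P(q)&:=\int_{-1}^1\inf_{c\in\RR}\|q-c\|_{L^2(B_{2/3})}.
\end{align*}
By the Cauchy--Schwarz inequality, $\cT(v)^2\lesssim T_5(v)\le T_4(v)$. Moreover $\|v\|_{L^3(Q_1)}^3\le E(v)^{1/2}\|v\|_{2,4}^2\lesssim E(v)^{3/2}$. Interpolation between $L^1$ and $L^3$ thus gives, for every $\eta>0$,
\begin{equation}\label{interp}
\|v\|_{L^2(Q_1)}^2\le\eta E(v)+C_\eta\cT(v)^2 .
\end{equation}

\subsection{The pressure and the kernels}

We abbreviate $\sum_{k,l}\cR_k\cR_lA_{kl}$ to $\cR\cR A$. The Calder\'on--Zygmund theorem, together with the decay $|y|^{-4}$ of the gradient of the kernel, gives
\begin{equation}\label{CZ}
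P(\cR\cR(w\otimes w))\lesssim\|w\|_{2,4}^2+T_4(w).
\end{equation}
Since $\dv u=0$, for any function $m=m(t)$ we have $p=\cR\cR((u-m)\otimes(u-m))$ up to a function of time.

Let $\PP$ be the Leray projection, and let $H(x,t)$, $K(x,t)$ be the kernels of $e^{-t\Lambda^{2\alpha}}$ and $e^{-t\Lambda^{2\alpha}}\PP\dv$. A dyadic decomposition of the symbols gives the standard bounds
\begin{equation}\label{kernels}
|H|\lesssim t|z|^{-3-2\alpha},\quad|K|\lesssim|z|^{-4},\quad|\nabla K|\lesssim|z|^{-5},\quad|\partial_tK|\lesssim|z|^{-4-2\alpha}.
\end{equation}
For $x\neq0$, $K_0(x):=K(x,0^+)$ is the kernel of $\nabla\cR\cR$.

\subsection{Moving frames}\label{sec_frames}

Given $\xi\in W^{2,\infty}((-1,1);\RR^3)$, let
\[
v(y,t):=u(y+\xi(t),t)-\dot\xi(t),\qquad q(y,t):=p(y+\xi(t),t)+\ddot\xi(t)\cdot y .
\]
Then $(v,q)$ satisfies \eqref{NSE} and \eqref{LEI}, with $\Lambda^\alpha$ vanishing on constants. For \eqref{LEI} one subtracts from the inequality for $u$ the equation tested against $\varphi\dot\xi$, and changes variables. Duhamel's formula takes the form
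\begin{equation}\label{duhamel}
v(t)=H(t-s_0)*v(s_0)-\int_{s_0}^t\big(K(t-s)*(v\otimes v)(s)+\ddot\xi(s)\big)\dd s .
\end{equation}
We write $q=\cR\cR(1_{B_1}v\otimes v)+q_2$ and define
\[
F(t):=\nabla q_2(0,t)=\ddot\xi(t)+\int_{|y|>1}K_0(-y)(v\otimes v)(y,t)\dd y .
\]
By \eqref{kernels},
\begin{equation}\label{q2}
|\nabla q_2(x,t)-F(t)|\lesssim\int|v(y,t)|^2\la y\ra^{-5}\dd y\qquad\text{for }|x|\le3/4 .
\end{equation}

\subsection{Approximation by affine functions}

We define
\[
\delta(z,r):=\int_{-1}^1\inf_{\ell\text{ affine}}\|u^{z,r}(s)-\ell\|_{L^4(B_1)}^2\dd s .
\]

\begin{lemma}\label{lem_pack}
Let $\Omega\subset\RR^3$ be open and let $I$ be an interval. For each $k$ let $Z_k$ be a set of points such that the cylinders $Q_{r_k}(z)$, $z\in Z_k$, lie in $\Omega\times I$ and have overlap at most $M$. Then
\[
\sum_k\sum_{z\in Z_k}r_k^\sigma\,\delta(z,r_k)\lesssim M\int_I\inf\{\|\Lambda^\alpha f\|^2\colon f\in H^\alpha,\ f=u(t)\text{ on }\Omega\}\dd t .
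\]
If $\Omega\times I=Q_r(z_0)$, then the right-hand side is $\lesssim Mr^\sigma E(u^{z_0,r})$.
\end{lemma}

\begin{proof}
We have $r^\sigma\delta(z,r)=r^{3/2-2\alpha}\int\inf_\ell\|u(t)-\ell\|^2_{L^4(B)}\dd t$, where $B$ is the base of $Q_r(z)$ and $t$ ranges over its time interval. Fix $t$, $f$ and $r=r_k$. Write $f=f_1+f_2$, where $\widehat{f_1}$ is the restriction of $\widehat f$ to $\{|\zeta|\le1/r\}$. By the Sobolev--Poincar\'e inequality and the embedding $H^{3/4}\subset L^4$,
\[
\inf_\ell\|f-\ell\|_{L^4(B)}^2\lesssim r^{5/2}\int_B|\nabla^2f_1|^2+r^{-3/2}\int_B|f_2|^2+\int_B\!\int_B\frac{|f_2(x)-f_2(y)|^2}{|x-y|^{9/2}} .
\]
Summing over the bases of the cylinders of radius $r$ that are present at time $t$, we get
\[
r^{3/2-2\alpha}\sum_B\inf_\ell\|f-\ell\|_{L^4(B)}^2\lesssim M\int\min\big((r|\zeta|)^{4-2\alpha},(r|\zeta|)^{3/2-2\alpha}\big)|\zeta|^{2\alpha}|\widehat f|^2\dd\zeta .
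\]
Since $3/4<\alpha<2$, the minimum has bounded sum over dyadic $r$. Integration in $t$ gives the first claim. The second follows by extending $u^{z_0,r}(s)$ from $B_1$.
\end{proof}

\section{The proof of the main result}\label{sec_main}

\subsection{The local energy estimate}

\begin{lemma}\label{lem_energy}
Let $(v,q)$ be a rescaling of a pair from Section~\ref{sec_frames}. For every $\eta>0$ and every $m\in L^3((-1,1);\RR^3)$,
\[
E(v^{0,1/2})\le\eta\int_{-1}^1\|v\|_{H^\alpha(B_1)}^2+C_\eta\|v\|_{L^2(Q_1)}^2+C\big(\|v-m\|_{2,4}^2+P(q)+\cT(v)\big)^2+C\int_{-1}^1|m|^3 .
\]
\end{lemma}

\begin{proof}
Take cut-offs $\phi\in C_0^\infty(B_{2/3})$ and $\widetilde\phi\in C_0^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$ and $\widetilde\phi=1$ on $B_{3/4}$. Take also a cut-off $\chi(t)$ that vanishes near $t=-1$ and equals $1$ for $t\ge-1/2$.

\medskip\noindent\emph{Step 1.} We bound the dissipation from below.

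Let $w:=\widetilde\phi v$ and $s:=\max(\alpha-1,0)$. The commutator $[\Lambda^\alpha,\phi]$ maps $H^s$ to $L^2$, because $||\zeta|^\alpha-|\zeta'|^\alpha|\lesssim\la\zeta-\zeta'\ra^2\la\zeta'\ra^s$ and $\widehat\phi$ decays rapidly. We have
\[
\int\Lambda^\alpha w\cdot\Lambda^\alpha(\phi^2w)=\|\Lambda^\alpha(\phi w)\|^2+\int\Lambda^\alpha w\cdot[\Lambda^\alpha,\phi](\phi w)-\int[\Lambda^\alpha,\phi]w\cdot\Lambda^\alpha(\phi w).
\]
The last two terms are bounded by $C\|w\|_{H^\alpha}\|w\|_{H^s}\le\eta\|w\|^2_{H^\alpha}+C_\eta\|w\|^2$. The supports of $v-w$ and $\phi$ are separated, and away from the origin the kernel of $\Lambda^{2\alpha}$ is a multiple of $|y|^{-3-2\alpha}$. Hence, after renaming $\eta$,
\[
\int\Lambda^\alpha v\cdot\Lambda^\alpha(\phi^2v)\ge\|\Lambda^\alpha(\phi v)\|^2-\eta\|v\|^2_{H^\alpha(B_1)}-C_\eta\|v\|_{L^2(B_1)}^2-C\|\phi v\|\int|v|\la y\ra^{-3-2\alpha}.
\]

\noindent\emph{Step 2.} We bound the flux.

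Let $A:=\esssup_{|t|<1}\|\chi\phi v\|$, which is finite. We use \eqref{LEI} with $\varphi=\chi^2\phi^2$, cut off at an arbitrary time, and we subtract a function of time $c$ from $q$. Since $|v|^3\le4|v||v-m|^2+8|m|^3$, the term containing $\nabla\varphi$ is at most
\[
C\int_{-1}^1\!\int_{B_{2/3}}(|v|^2+|q-c|)|\chi\phi v|\lesssim A\big(\|v-m\|_{2,4}^2+P(q)\big)+\int_{-1}^1|m|^3 .
\]
The term containing $\varphi_t$ is $\lesssim\|v\|^2_{L^2(Q_1)}$, and the last term in Step~1 contributes $CA\cT(v)$. After absorbing $A$ by Young's inequality we obtain the required bound for $A^2+\int\chi^2\|\Lambda^\alpha(\phi v)\|^2$. This quantity controls $E(v^{0,1/2})$.
\end{proof}

\subsection{A regularity criterion at one scale}

It is important for us that the next criterion involves only time integrals of quadratic expressions. For $\alpha=1$ a criterion with similar norms was given in \cite{WZ}. The use of a parabolic Riesz potential to obtain boundedness follows \cite{OL}.

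\begin{proposition}\label{prop_eps}
There exists $\eps_0>0$ such that if $v$, $F$ are as in Section~\ref{sec_frames} and $D_5(v)+\int_{-1}^1|F|\le\eps_0$, then $v$ is essentially bounded in $Q_{1/8}$.
\end{proposition}

\begin{proof}
We write $\eps:=\eps_0\le1$. By \eqref{CZ} and \eqref{q2} we have $P(q)\lesssim\eps$. Lemma~\ref{lem_energy} with $m=0$ therefore gives $E(v^{0,1/2})\lesssim\eps$.

\medskip\noindent\emph{Step 1.} We show that
\begin{equation}\label{potential}
|v(z)|\lesssim\eps^{1/2}+\int_{Q_1}\frac{|v(z')|^2}{|z-z'|^4}\dd z'\qquad\text{for a.e. }z\in Q_{1/2}.
\end{equation}

Apply \eqref{duhamel} with $s_0\in(-1,-1/2)$ such that $\int|v(s_0)|^2\la y\ra^{-5}\le2\eps$. Since $1/8<t-s_0<2$, the linear term is $\lesssim\eps^{1/2}$ by \eqref{kernels}. The part of the convolution over $B_1$ gives the integral in \eqref{potential}. For $|x|\le1/2$ and $|y|>1$ we have $|K(x-y,t-s)-K_0(-y)|\lesssim|y|^{-5}$. Thus the rest of the convolution, together with $\ddot\xi$, contributes at most $\int|F|+CT_5(v)\lesssim\eps$.

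\medskip\noindent\emph{Step 2.} Fix $z_0=(x_0,t_0)\in Q_{1/8}$. Let $(v_j,q_j)$ be the rescaling of $(v,q)$ around $z_0$ at scale $r_j$, and let $E_j:=E(v_j)$. We show that there is a constant $\Gamma\ge1$ such that, if $\Gamma^2\eps\le1$, then
\begin{equation}\label{decay}
E_j\le\Gamma\eps\,r_j^{3\beta/2}\qquad\text{for }j\ge2 .
\end{equation}

For $j=2$ this follows from $E(v^{0,1/2})\lesssim\eps$ if $\Gamma$ is large. Suppose that it holds up to $j$. As $r_l^{-4}\int_{Q_{r_l}(z_0)}|v|^2=r_l^{-\beta}\int_{Q_1}|v_l|^2$, we have
\[
U_j:=\int_{Q_1}\frac{|v(z)|^2}{(r_j+|z-z_0|)^4}\dd z\lesssim\eps+\sum_{l=2}^jr_l^{-\beta}E_l\lesssim\Gamma\eps\le\eps^{1/2}.
\]
Since $4<3+2\alpha$, the mean of $|z-z'|^{-4}$ over $z\in Q_r(z_0)$ is $\lesssim(r+|z'-z_0|)^{-4}$. So \eqref{potential} yields
\begin{equation}\label{means}
\fint_{Q_{r_k}(z_0)}|v|\lesssim\eps^{1/2}+U_j\lesssim\eps^{1/2}\qquad\text{for }2\le k\le j .
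\end{equation}
Splitting into dyadic annuli around $x_0$ we deduce that
\[
\cT(v_j)=r_j^\beta\int_{|t-t_0|<r_j^{2\alpha}}\int\frac{|v|}{(r_j+|x-x_0|)^{3+2\alpha}}\lesssim r_j^\beta\Big(\cT(v)+\sum_{k=2}^j\fint_{Q_{r_k}(z_0)}|v|\Big)\lesssim jr_j^\beta\eps^{1/2}.
\]
Next we apply \eqref{CZ} to the rescaling of $1_{B_1}v$, and \eqref{q2} to $q_2$. This gives
\[
\|v_j\|_{2,4}^2+P(q_j)\lesssim E_j+r_j^\beta(U_j+\eps)\lesssim r_j^\beta\eps^{1/2}.
\]
Lemma~\ref{lem_energy} with $m=0$ and \eqref{interp} now imply that
\[
E_{j+1}\le\tfrac12\,2^{-3\beta/2}E_j+Cj^2r_j^{2\beta}\eps ,
\]
with $C$ independent of $\Gamma$. This closes the induction if $\Gamma$ is large, and we fix $\eps_0:=\Gamma^{-2}$.

Consequently \eqref{means} holds for all $k\ge2$ and $z_0\in Q_{1/8}$. The claim follows from the Lebesgue differentiation theorem.
\end{proof}

We fix an even, nonnegative $\psi\in C_0^\infty(B_{2/3})$ with $\int\psi=1$. The equation shows that $\psi*u$ is bounded and Lipschitz in $(x,t)$, so its trajectories belong to $W^{2,\infty}$.

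\begin{corollary}\label{cor_eps}
There exists $\eps_1>0$ such that $z_0=(x_0,t_0)$ is regular in each of the following cases.
\begin{enumerate}
\item[(a)] $D_4(u^{z_0,r})\le\eps_1$ for some $r>0$.
\item[(b)] $(t_0-1,t_0+1)\subset(a,b)$ and $D_5(v)\le\eps_1$, where $\dot\xi=(\psi*u)(\xi,t)$, $\xi(t_0)=x_0$ and $v(y,s):=u(y+\xi(t_0+s),t_0+s)-\dot\xi(t_0+s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) we rescale and take $\xi=0$, so that $\int|F|\lesssim T_4(v)$. In case (b) we have $\int v\psi\dd y=0$ at all times. Testing the equation for $v$ against $\psi$ gives
\[
\int\psi\nabla q_2=\int(v\cdot\nabla\psi)v+\int\cR\cR(1_{B_1}v\otimes v)\nabla\psi-\int v\,\Lambda^{2\alpha}\psi .
\]
By \eqref{q2} and $|\Lambda^{2\alpha}\psi|\lesssim\la y\ra^{-3-2\alpha}$, it follows that $\int|F|\lesssim D_5(v)+D_5(v)^{1/2}$. In both cases Proposition~\ref{prop_eps} applies.
\end{proof}

\subsection{The main estimate}

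Let $\gamma:=4\alpha/3-1\in(0,2/3)$ and $\lambda:=2^{-\gamma/5}$. Given $z=(x,t)$ with $t\ge a+1$, we write
\[
u_j:=u^{z,r_j},\qquad E_j:=E(u_j),\qquad\delta_j:=\delta(z,r_j),
\]
and we define
\begin{equation}\label{defX}
X_0:=D_4(u^{z,1}),\qquad X_j:=\lambda X_{j-1}+\delta_j\quad(j\ge1).
\end{equation}
Clearly $\delta_0\lesssim X_0$ and $\delta_j\lesssim\delta_{j-1}$. Hence
\begin{equation}\label{growth}
\lambda X_{j-1}\le X_j\le CX_{j-1}.
\end{equation}

\begin{proposition}[Main estimate]\label{prop_main}
For all $j\ge1$ we have $E_j+D_4(u_j)\lesssim X_j+X_j^2$. There exists $c_0>0$ such that, if $z\in\Sing u$, then
\begin{equation}\label{main}
X_j\ge c_0\quad(j\ge0)\qquad\text{and}\qquad E_j\lesssim X_j^2\quad(j\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $m_j(s)+A_j(s)y$ be the orthogonal projection of $u_j(s)$ onto the affine maps in $L^2(B_1)$. Thus $m_j$ is the mean of $u_j$ over $B_1$, and $\|u_j-m_j-A_jy\|_{2,4}^2\lesssim\delta_j$. Since $u_{j+1}(y,s)=2^{-\beta}u_j(y/2,s')$, where $s':=2^{-2\alpha}s$, we have
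\begin{equation}\label{coeff}
\begin{split}
|m_{j+1}(s)-2^{-\beta}m_j(s')|&\lesssim\|(u_j-m_j)(s')\|_{L^2(B_1)},\\
|A_{j+1}(s)-2^{-2\alpha}A_j(s')|&\lesssim\|(u_j-m_j-A_jy)(s')\|_{L^2(B_1)}.
\end{split}
\end{equation}

\noindent\emph{Step 1.} We show that $V_j:=\|u_j-m_j\|_{2,4}^2+T_4(u_j-m_j)\lesssim X_j$.

Let $G_j:=\|A_j\|_{L^2(-1,1)}$ and $\tau_j^2:=\int_{-1}^1\int_{|y|>1}|u_j-m_j|^2|y|^{-4}$. Then $\|u_j-m_j\|_{2,4}\lesssim G_j+\delta_j^{1/2}$. A change of variables and \eqref{coeff} give
\[
G_{j+1}\le2^{-\alpha}G_j+C\delta_j^{1/2},\qquad\tau_{j+1}\le2^{-\beta/2}\tau_j+C(G_j+\delta_j^{1/2}).
\]
As $\alpha>\beta/2$, for a large constant $C_1$ the sum $\Sigma_j:=\tau_j+C_1G_j$ satisfies $\Sigma_{j+1}\le2^{-\beta/2}\Sigma_j+C\delta_j^{1/2}$. By convexity and $2^{-\beta/2}\le\lambda$,
\[
\Sigma_{j+1}^2\le\lambda\Sigma_j^2+C\delta_j .
\]
Since $\Sigma_0^2+\delta_0\lesssim X_0$, we obtain $V_j\lesssim\Sigma_j^2+\delta_j\lesssim X_j$.

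\medskip\noindent\emph{Step 2.} We estimate the energy and the mean together.

Let $M_j:=\|m_j\|_{L^3(-1,1)}$ and $Z_j:=M_j^2+M_j^3$. The pressure of $u_j$ satisfies $P\lesssim V_j$ by \eqref{CZ}. Also $\|u_j\|^2_{L^2(Q_1)}+\cT(u_j)^2\lesssim T_4(u_j)\lesssim V_j+M_j^2$. Lemma~\ref{lem_energy} with $m=m_j$ therefore gives
\begin{equation}\label{Erec}
E_{j+1}\le\tfrac14E_j+C(V_j+V_j^2+Z_j).
\end{equation}
By \eqref{coeff} and $\beta-2\alpha/3=\gamma$, we have $M_{j+1}\le2^{-\gamma}M_j+C(E_j^{1/2}V_j)^{1/3}$. Convexity and Young's inequality then yield, for any $\eta>0$,
\begin{equation}\label{Zrec}
Z_{j+1}\le2^{-\gamma}Z_j+C\big(E_j^{1/3}V_j^{2/3}+E_j^{1/2}V_j\big)\le2^{-\gamma}Z_j+\eta E_j+C_\eta(V_j+V_j^2).
\end{equation}
Set $\Psi_j:=E_j+C_2Z_j$. We take $C_2$ large and then $\eta=1/(4C_2)$. Then \eqref{Erec}, \eqref{Zrec} and Step~1 give
\[
\Psi_{j+1}\le2^{-\gamma/2}\Psi_j+C(X_j+X_j^2).
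\]
Lemma~\ref{lem_energy} with $m=0$ shows that $E_1\lesssim X_0+X_0^2$, and so $Z_1\lesssim E_1+E_1^{1/2}X_0\lesssim X_0+X_0^2$. Since $X_k\le\lambda^{k-j}X_j$ for $k\le j$, and $2^{-\gamma/2}<\lambda^2$, iteration gives $\Psi_j\lesssim X_j+X_j^2$.

Finally $D_4(u_j)\lesssim E_j+V_j+M_j^2$, which proves the first claim. If $z$ is singular, then $D_4(u_j)>\eps_1$ for all $j\geq0$ by Corollary~\ref{cor_eps}(a), and \eqref{main} follows.
\end{proof}

\subsection{The singular set}

We now prove Theorem~\ref{thm1}(ii). The set $\Sing u$ is a countable union of compact sets. We may thus suppose, for a contradiction, that $\mathcal P^h(K)>0$ for a compact $K\subset\Sing u$. Rescaling preserves the assumptions on $g$, so we may assume that they hold on $(0,1]$ and that $t\ge a+1$ on $K$. Put $g_j:=g(r_j)$. This sequence is nondecreasing, and $\sum_j1/g_j=\infty$ by \eqref{dini}.

Since $h(2r)\le2^\sigma h(r)$, Frostman's lemma for compact metric spaces (see \cite{Ho}) provides a probability measure $\nu$ on $K$ with $\nu(Q_r(z))\le Ch(r)$ for all $z$ and all small $r$. In the rest of this section constants may depend on $\nu$, $g$ and $u$.

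A \emph{$j$-box} is the product of a half-open dyadic cube of sidelength $r_j$ and a half-open dyadic interval of length $2^{-\lfloor2\alpha j\rfloor}$. The $j$-boxes form nested partitions of space-time, and they have parabolic diameter at most $2r_j$. Let $\Delta_j(z)$ be the $j$-box containing $z$. For $\nu$-almost every $z$ we can define
\[
\theta_j:=\frac{\nu(\Delta_j(z))}{r_j^\sigma}\in(0,Cg_j^2],\qquad w_j:=\frac{\delta_j}{\theta_j},\qquad W_j:=\sum_{k\ge j}w_k,\qquad Y_j:=\frac{\theta_jW_j}{X_j^2},\qquad\omega_j:=\frac{\delta_j}{X_j}.
\]
Note that $0\le\omega_j\le1$. Moreover each $X_j$ is bounded on $K$, as $X_0\lesssim\cE$.

\medskip\noindent\emph{Step 1.} We show that $W_3\in L^1(\nu)$ and that $\int Y_j\dd\nu\le C$ for all $j\ge3$.

Let $\Delta$ be a $j$-box of positive measure. In every $k$-box $\Delta'\subset\Delta$ of positive measure, $k\ge j$, choose a point $z_{\Delta'}$ at which $\delta_k$ is no less than its $\nu$-average over $\Delta'$. For each $k$ the cylinders $Q_{r_k}(z_{\Delta'})$ have bounded overlap. All of them lie in $Q_{r_{j-2}}(z)$, for any $z\in\Delta\cap K$. By Lemma~\ref{lem_pack}, \eqref{main} and \eqref{growth},
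\[
\int_\Delta W_j\dd\nu\le\sum_{k\ge j}\sum_{\Delta'}r_k^\sigma\,\delta(z_{\Delta'},r_k)\le Cr_j^\sigma\inf_{\Delta\cap K}E_{j-2}\le Cr_j^\sigma\inf_{\Delta\cap K}X_j^2 .
\]
Hence $\int_\Delta Y_j\dd\nu\le C\nu(\Delta)$. Both claims follow by summing over the finitely many $j$-boxes that meet $K$.

\medskip\noindent\emph{Step 2.} We show that, for all $M\ge1$ and $n\ge3$,
\begin{equation}\label{upper}
\int\sum_{j=3}^n\frac{\omega_j}{g_j}\dd\nu\le\frac CM\sum_{j=3}^n\frac1{g_j}+CM^{1/2}.
\end{equation}

If $W_j=0$ then $\omega_j=0$. Otherwise, since $w_j=W_j-W_{j+1}$,
\[
\frac{\omega_j}{g_j}=\frac{\theta_j^{1/2}}{g_j}\,Y_j^{1/2}\,\frac{w_j}{W_j^{1/2}}\le CY_j^{1/2}\big(W_j^{1/2}-W_{j+1}^{1/2}\big).
\]
We use this where $Y_j\le M$. Then the sum over $j$ telescopes, and its integral is at most $CM^{1/2}\int W_3^{1/2}\dd\nu$. On the set $\{Y_j>M\}$, which has measure at most $C/M$ by Step~1, we use $\omega_j\le1$. This proves \eqref{upper}.

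\medskip\noindent\emph{Step 3.} We show that there exists $c>0$ such that, on $K$,
\begin{equation}\label{lower}
\sum_{j=3}^n\frac{\omega_j}{g_j}\ge c\sum_{j=3}^n\frac1{g_j}-C .
\end{equation}

By \eqref{defX} and \eqref{growth}, $1-\omega_j=\lambda X_{j-1}/X_j$ is bounded below by a positive constant. Let $L_j:=\log(X_j/c_0)$, which is nonnegative by \eqref{main}. Then
\[
C\omega_j\ge\log\frac1{1-\omega_j}=\log\frac1\lambda+L_j-L_{j-1}.
\]
Since $1/g_j$ is nonincreasing, summation by parts gives $\sum_{j=3}^n(L_j-L_{j-1})/g_j\ge-L_2/g_3\ge-C$. This proves \eqref{lower}.

\medskip\noindent\emph{Step 4.} We conclude the proof.

Integrate \eqref{lower} with respect to $\nu$, and compare with \eqref{upper} for $M$ so large that $C/M\le c/2$. It follows that $\sum_j1/g_j<\infty$, which is a contradiction. \qed

\section{The box-counting dimension}\label{sec_box}

\subsection{A single time}

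Here we prove Theorem~\ref{thm2}(ii). By scaling we may take $r=1$. Let $z_i=(x_i,T)$, $i=1,\dots,n$, be singular points with $|x_i-x_l|\ge1$ for $i\neq l$. Put $\mathcal D:=\int_{T-1}^{T+1}\|\Lambda^\alpha u\|^2\le\cE$. Since $\sum_i\la x-x_i\ra^{-4}\lesssim1$, we have
\[
\sum_iX_0(z_i)\lesssim\int_{T-1}^{T+1}\|u\|_{H^\alpha}^2\lesssim\cE .
\]
Lemma~\ref{lem_pack} with $\Omega=\RR^3$ gives $\sum_i\sum_{k=1}^j\delta(z_i,r_k)\lesssim2^{j\sigma}\mathcal D$. Hence, by \eqref{main} and \eqref{defX},
\[
c_0n\le\sum_iX_j(z_i)\lesssim2^{-j\gamma/5}\cE+2^{j\sigma}\mathcal D\qquad\text{for every }j\ge0 .
\]
Optimising in $j$ we get $n\lesssim\cE^{1-\vartheta}\mathcal D^\vartheta$ with $\vartheta:=\gamma/(5\sigma+\gamma)$. The claim follows because the unit balls centred at a maximal $1$-separated subset of a set cover that set. \qed

\subsection{All times}

Here we prove Theorem~\ref{thm3}, so $\alpha\in[1,5/4)$. Let $\kappa:=\kappa_1$ in case (i) and $\kappa:=\kappa_2$ in case (ii). In both cases $1/14\le\kappa\le1/10$.

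Let $\Theta$ be a large power of $2$ and let $\sE:=\Theta^{1/\kappa}$. Define $\rho$ by $\rho^{-\sigma}\cE=\sE$, and replace $u$ by $u^{0,\rho}$, so that its energy (the quantity $\cE$) becomes $\sE$. Let $z_i=(x_i,t_i)$, $i=1,\dots,n$, be singular points with $t_i\ge\Theta^{2\alpha}$. We assume that the $x_i$ are $\Theta$-separated in case (i), and that the $z_i$ are $\Theta$-separated in case (ii). We will show that
\begin{equation}\label{count}
n\lesssim\sE\log\sE .
\end{equation}
In the original variables the separation is $r=\rho\Theta=\cE^\kappa\rho^{1-\sigma\kappa}$, which runs through a geometric sequence tending to zero. Thus \eqref{count} bounds the dimension by $\sigma/(1-\sigma\kappa)$. Finally, $\sigma\kappa_1\le1/14$ and $\sigma\kappa_2\le2/25$ for $\alpha\in[1,5/4)$.

Let $\Pi_\ell$ be the Fourier multiplier with symbol $\chi(\ell\zeta)$, where $\chi\in C_0^\infty(B_2)$ is radial and equals $1$ on $B_1$. Suppose that the points $y_i$ are $\Theta/2$-separated and that $\widehat f$ is supported in $\{|\zeta|\le2/\ell\}$. Then we have the Plancherel--P\'olya inequality
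\begin{equation}\label{PP}
\sum_i|f(y_i)|^s\lesssim\min(\ell,\Theta)^{-3}\|f\|_{L^s}^s,\qquad s=1,2 .
\end{equation}
Indeed $|f|^s\lesssim|f|^s*\ell^{-3}\la\cdot/\ell\ra^{-4}$, and it suffices to sum the translates of this kernel. In particular, for $k=0,1,2$,
\begin{equation}\label{PP2}
\Big(\sum_i|\nabla^k(\Pi_\ell-\Pi_{2\ell})u(y_i)|^2\Big)^{1/2}\lesssim\min(\ell,\Theta)^{-3/2}\ell^{\alpha-k}\|\Lambda^\alpha u\| .
\end{equation}

Let $\xi_i$ be the trajectory of $\psi*u$ through $z_i$, on the interval $I_i:=(t_i-1,t_i+1)$. We call $z_i$ \emph{slow} if $|\xi_i-x_i|\le\Theta/4$ on $I_i$, and \emph{fast} otherwise. For each $t$, the points $x_i$ with $t\in I_i$ are $\Theta$-separated.

\medskip\noindent\emph{Step 1.} We count the slow points.

Consider the seminorms defined by
\[
\cN_y(f)^2:=\|f(y+\cdot)-\psi*f(y)\|_{H^\alpha(B_1)}^2+\int_{|x|<\sE}|f(y+x)-\psi*f(y)|^2\la x\ra^{-5}\dd x .
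\]
For $f=u(t)$ the omitted region $|x|\ge\sE$ would contribute $O(\sE^{-1})$. Corollary~\ref{cor_eps}(b) thus gives
\begin{equation}\label{slowlower}
\int_{I_i}\cN_{\xi_i(t)}(u(t))^2\dd t\ge\eps_1/2 .
\end{equation}
For smooth $f$ we use the Poincar\'e inequality and the bound $|f(y+x)-f(y)|^2\le|x|^2\int_0^1|\nabla f(y+sx)|^2\dd s$. They give, for any finite family of points,
\begin{equation}\label{Nsmooth}
\sum_i\cN_{y_i}(f)^2\lesssim\log\sE\,\sup_x\sum_i\big(|\nabla f|^2+|\nabla^2f|^2\big)(y_i+x).
\end{equation}

Let $R$ be a power of $2$ comparable to $\sE^{1/4}$, and write $u=\Pi_Ru+(\Pi_1-\Pi_R)u+(1-\Pi_1)u$. By Bernstein's inequality the first and second derivatives of $\Pi_Ru$ are $O(R^{-5/2}\sE^{1/2})=O(\sE^{-1/8})$. By \eqref{Nsmooth} for a single point, this part is negligible in \eqref{slowlower}.

Now fix $t$. The points $y_i:=\xi_i(t)$, for slow $z_i$ with $t\in I_i$, are $\Theta/2$-separated. Summing over dyadic $\ell$ we have
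\[
\sum_{1\le\ell<R}\min(\ell,\Theta)^{-3/2}\ell^{\alpha-1}\lesssim1+\Theta^{-3/2}R^{1/4}\lesssim1,
\]
because $3\kappa/2>1/16$. So \eqref{PP2} and \eqref{Nsmooth} give $\sum_i\cN_{y_i}((\Pi_1-\Pi_R)u)^2\lesssim\log\sE\,\|\Lambda^\alpha u\|^2$. Also
\[
\sum_i\cN_{y_i}((1-\Pi_1)u)^2\lesssim\|(1-\Pi_1)u\|_{H^\alpha}^2\lesssim\|\Lambda^\alpha u\|^2 .
\]
Integrating in $t$ and using \eqref{slowlower}, we see that there are $O(\sE\log\sE)$ slow points.

\medskip\noindent\emph{Step 2.} We show that, near all but $O(\sE)$ of the fast points, the intermediate frequencies are large.

Let $L$ be a power of $2$ comparable to $(\sE\Theta^{-2})^{1/3}$. By Bernstein's inequality we can choose it so that $\|\Pi_Lu\|_{L^\infty}\le\Theta/100$. Note that $L\ge\Theta$, as $\kappa\le1/10$. We write
\[
\psi*u=\psi*\Pi_Lu+G+w,\qquad G:=\psi*(\Pi_\Theta-\Pi_L)u,\qquad w:=\psi*(1-\Pi_\Theta)u .
\]
Let $\mathcal K_i$ be the closed ball of radius $\Theta/4$ around $x_i$. If $z_i$ is fast, then $\int_{I_i}\sup_{\mathcal K_i}|\psi*u|\dd t\ge\Theta/4$. Hence either $\int_{I_i}\sup_{\mathcal K_i}|w|\dd t\ge\Theta/16$, or
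\begin{equation}\label{Glarge}
|G(x_i',t_i')|\ge\Theta/16\qquad\text{for some }x_i'\in\mathcal K_i,\ t_i'\in I_i .
\end{equation}
We apply \eqref{PP2} with $k=0$ to the dyadic $\ell\in[1,\Theta)$, recalling that $\alpha<3/2$, and we use the $L^2$ norm for $(1-\Pi_1)u$. This gives
\[
\sum_{i\colon t\in I_i}\sup_{\mathcal K_i}|w(t)|^2\lesssim\|\Lambda^\alpha u(t)\|^2 .
\]
The first alternative therefore occurs for $O(\sE)$ indices.

\medskip\noindent\emph{Step 3.} We count the points that satisfy \eqref{Glarge}.

Let $u':=\Pi_{8L}u$, $u'':=u-u'$ and $\mathcal M:=\psi*(\Pi_\Theta-\Pi_L)\PP$. The symbol of $\mathcal M$ is supported in $\{1/L\le|\zeta|\le2/\Theta\}$, so $\mathcal M(u'\cdot\nabla u')=0$. Thus $\partial_tG=G_1+G_2$, where
\[
G_1:=-\mathcal M(u''\cdot\nabla u''),\qquad G_2:=-\mathcal M(u'\cdot\nabla u''+u''\cdot\nabla u')-\Lambda^{2\alpha}G .
\]
Being a sum of $O(\log\sE)$ dyadic pieces, $\mathcal M$ has norm $O(\log\sE)$ on $L^1$. With norms taken over $\RR^3\times(0,\infty)$, and using $\alpha\ge1$, we have
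\[
\|u'\|_{L^\infty}+L\|\nabla u'\|_{L^\infty}\lesssim\Theta,\qquad\|G\|_{L^2}+\|u''\|_{L^2}+L\|\nabla u''\|_{L^2}\lesssim L^\alpha\sE^{1/2},
\]
as well as $\|\Lambda^{2\alpha}G\|_{L^2}\lesssim\sE^{1/2}$. Consequently
\[
\|G_1\|_{L^1}\lesssim L^\beta\sE\log\sE,\qquad\|G_2\|_{L^2}\lesssim\Theta L^{\alpha-1}\sE^{1/2}.
\]

We now choose intervals $J_i\supset I_i$ of a common length $\mathsf T$. In case (i) we take $J_i:=(0,\mathsf T)$ with $\mathsf T$ arbitrarily large. In case (ii) we take $\mathsf T:=\Theta^{2\alpha}$ and centre $J_i$ at $t_i$. In both cases, for each $t$, the points $x_i'$ with $t\in J_i$ are $\Theta/2$-separated.

The value of $\min(|G(x_i',\cdot)|^2,\Theta^2)$ at $t_i'$ is at most its mean over $J_i$ plus its variation on $J_i$. So \eqref{Glarge} gives
\[
\Theta^2\lesssim\int_{J_i}\big(\mathsf T^{-1}|G|^2+\Theta|G_1|+|G||G_2|\big)(x_i',t)\dd t .
\]
We sum over $i$ and apply \eqref{PP} with $\ell=\Theta$ to $G$, $G_1$ and $G_2$. The number of points satisfying \eqref{Glarge} is then at most
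\[
C\big(\mathsf T^{-1}\Theta^{-5}L^{2\alpha}+\Theta^{-4}L^\beta\log\sE\big)\sE .
\]
Recall that $L^3$ is comparable to $\Theta^{1/\kappa-2}$. The inequality $\kappa\ge(2\alpha-1)/(10+4\alpha)$ therefore gives $L^\beta\lesssim\Theta^4$. In case (i) the first term disappears as $\mathsf T\to\infty$. In case (ii) the inequality $\kappa\ge2\alpha/(15+10\alpha)$ gives $L^{2\alpha}\lesssim\Theta^{5+2\alpha}=\mathsf T\Theta^5$. This proves \eqref{count}, and with it Theorem~\ref{thm3}. \qed

\end{document}
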